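# A short proof of the Strichartz estimates for Maxwell's equations in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippa and Schnaubelt proved sharp Strichartz estimates for the two-dimensional Maxwell system with charges and a $C^2$ anisotropic permittivity. We give a short, self-contained proof, which also covers permittivities with two derivatives in $L^1_tL^\infty_x$. It uses no pseudodifferential calculus and quotes no Strichartz, dispersive or parametrix estimate.

## 1. Introduction

Let $\varepsilon(t,x)$, $(t,x)\in\mathbb R\times\mathbb R^2$, be a real symmetric $2\times2$ matrix with $0<\Lambda_1\le\varepsilon\le\Lambda_2$. For $u=(\mathcal D_1,\mathcal D_2,H)$, the Maxwell operator and the charge are
$$Pu=\big(\partial_t\mathcal D_1-\partial_2H,\ \ \partial_t\mathcal D_2+\partial_1H,\ \ \partial_tH+\operatorname{curl}(\varepsilon^{-1}\mathcal D)\big),\qquad \rho=\operatorname{div}\mathcal D,$$
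where $\operatorname{curl}w=\partial_1w_2-\partial_2w_1$.

We write $\partial$ for space-time derivatives and $\nabla$ for spatial ones. The corresponding multipliers are $|D|=(-\partial_t^2-\Delta)^{1/2}$ and $|\nabla|=(-\Delta)^{1/2}$. For $\lambda\in2^{\mathbb Z}$, let $w_\lambda=k_\lambda*w$ be the usual spatial Littlewood–Paley block, with frequencies in $\lambda/2\le|\xi|\le2\lambda$.

A pair $(p,q)\in[2,\infty]^2$ is *admissible* if $\frac2p+\frac1q\le\frac12$. We then set $\gamma=1-\frac2q-\frac1p$. Let $X=L^q(\mathbb R^2)$, except for the two pairs $(4,\infty)$ and $(\infty,\infty)$. For those, let $X=\dot B^0_{\infty,2}$, with norm $(\sum_\lambda\|w_\lambda\|_\infty^2)^{1/2}$.

**Theorem 1.** *Let $(p,q)$ be admissible. The following estimates hold whenever their right sides are finite, with constants depending only on $p,q,\Lambda_1,\Lambda_2$.*

*(a) If $\varepsilon\in C^2$, $\kappa>0$ and $\|\partial^2\varepsilon\|_{L^\infty}\le\kappa^4$, then*
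$$\big\||D|^{-\gamma}u\big\|_{L^p(\mathbb R;X)}\lesssim\kappa\|u\|_{L^2(\mathbb R^3)}+\kappa^{-1}\|Pu\|_{L^2(\mathbb R^3)}+\big\||D|^{-1/2}\rho\big\|_{L^2(\mathbb R^3)} .$$

*(b) If $\varepsilon$ is Lipschitz, $\kappa\ge1$ and $T\|\partial^2\varepsilon\|_{L^1L^\infty}\le\kappa^2$, then on the time interval $(0,T)$,*
$$\big\||\nabla|^{-\gamma}u\big\|_{L^pX}\lesssim\kappa^{1/p}\|u\|_{L^\infty L^2}+\kappa^{-1/p'}\|Pu\|_{L^1L^2}+\big\||\nabla|^{-1/2}\rho\big\|_{L^2L^2}.$$

Part (a) is the main theorem of Schippa and Schnaubelt [7, Theorem 1.1]. Part (b) gives [7, Theorem 1.3], because its last term is at most their charge term
$$T^{1/2}\big\||\nabla|^{-1/2}\rho(0)\big\|_{L^2}+T^{1/2}\big\||\nabla|^{-1/2}\partial_t\rho\big\|_{L^1L^2}.$$

The statements in [7] have $X=L^q$ for every admissible pair. At the two exceptional pairs that formulation is false, even for $\varepsilon=1$; see Section 7. Thus Theorem 1 contains every valid case of both theorems, and gives a substitute in the other two. The estimates for rougher coefficients and the quasilinear application in [7] are deduced there from these two theorems and their dyadic forms. We do not repeat those deductions.

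### Previous work

For scalar wave equations, the estimates are due to Smith [9] ($C^{1,1}$ coefficients, dimensions two and three) and Tataru [12, 13] (all dimensions, and second derivatives in $L^1L^\infty$).

The only earlier proof of Theorem 1 that I know is that of [7, Sections 2–4]. It localizes to cubes and truncates the coefficients at frequency $\lambda^{1/2}$. It then diagonalizes $P$ by matrices of rough pseudodifferential operators and estimates their compositions. The resulting half-wave equations are treated by Tataru's FBI-transform method, quoting his conjugation theorems, flow estimates and oscillatory integral bounds. The same scheme is used in three dimensions in [6]. Later wave packet treatments of scalar equations, such as [10, 8], offer alternatives to the last stage but do not address the system.

### What is new

The contribution is the proof, which rests on three observations.

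1. The energy pairing of $u$ with the space-time gradient of a *scalar* wave packet is almost conserved, by one integration by parts. Two such pairings and the charge recover $u$ by linear algebra in $\mathbb C^3$. This replaces the operator diagonalization.
2. Every error term is a finite sum of separated products, so Plancherel's theorem bounds it. This replaces the symbol calculus, and the truncation at frequency $\lambda^{1/2}$ is not needed.
3. Up to $O(\lambda^{-1})$, the phase of the $TT^*$ kernel is a function $G$ of the angle with $|G''+G|\gtrsim|t-s|$. Dispersion then follows from an elementary sublevel set bound. Only first derivatives of the Hamilton flow are used.

The surrounding framework is known. The wave packet transform goes back to Córdoba and Fefferman [1]. Transporting packets along a rough Hamilton flow and applying Duhamel's formula and $TT^*$ follows Smith and Tataru [9, 10, 12, 13]. Parametrices without truncated coefficients appear in [3, 14]. Testing a solution against packets is used in [4], and dispersion is obtained by counting overlapping packets in [11]. That the charge controls the non-propagating component is the insight of [7].

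Besides Plancherel, Gronwall, Bernstein and Liouville's theorem, we use only the $TT^*$ lemma and two textbook inequalities [5]:

- (Hardy–Littlewood–Sobolev) Convolution with $|t|^{-1/2}$ maps $L^{4/3}(\mathbb R)$ to $L^4(\mathbb R)$.
- (Littlewood–Paley) $\|w\|_q^2\lesssim\sum_\lambda\|w_\lambda\|_q^2$ for $2\le q<\infty$.

## 2. The estimate at one frequency

Put $v=(-\mathcal D_2,\mathcal D_1)$ and $a=\varepsilon/\det\varepsilon$, and rotate the first two components of $Pu$ in the same way. From now on $u=(v,H)$ and
$$Pu=(f,g)=\big(\partial_tv-\nabla H,\ \ \partial_tH-\operatorname{div}(av)\big),\qquad\rho=\operatorname{curl}v. \tag{1}$$
The matrix $a$ is symmetric, bounded and uniformly positive. We work on a time interval $I$ of length at most $1$ on which
$$|\partial a|\lesssim1,\qquad\int_I m(t)\,dt\lesssim1,\qquad\text{where } m(t)=1+\|\partial^2a(t)\|_{L^\infty}. \tag{2}$$

Condition (2) holds if $|I|=1$ and $\int_I\|\partial^2\varepsilon(t)\|_\infty dt\le1$. Indeed, for fixed $x$, each first derivative of $\varepsilon$ varies by $O(1)$ over $I$. Its mean over $I$ is also bounded. For $\partial_t\varepsilon$ this is because $\varepsilon$ is bounded, and for $\nabla\varepsilon$ it follows from $\|\nabla\varepsilon(t)\|_\infty\lesssim\|\varepsilon(t)\|_\infty+\|\nabla^2\varepsilon(t)\|_\infty$. Hence $|\partial\varepsilon|\lesssim1$ and $m(t)\lesssim1+\|\partial^2\varepsilon(t)\|_\infty$.

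**Proposition 2.** *Assume (2). Let $\lambda\ge1$, and let $u\in W^{1,1}(I;L^2)$ have spatial frequencies in $\lambda/2\le|\xi|\le2\lambda$. Then*
$$\|u\|_{L^4L^\infty}\lesssim\lambda^{3/4}\big(\|u\|_{L^\infty L^2}+\|Pu\|_{L^1L^2}\big)+\|\rho\|_{L^4L^2}.$$

We prove this in Sections 3–5. We may assume that $a$ is smooth, provided we use only the bounds (2). Indeed, on any compact interval interior to $I$, a sufficiently fine mollification $\tilde a$ satisfies (2) and changes $Pu$ by a term of size $\|\operatorname{div}((a-\tilde a)v)\|_2\lesssim\|v\|_2$. By subdividing and translating, we may also assume that $I=[0,\tau_0]$, with $\tau_0$ below a small fixed constant.

## 3. Wave packets

Let $\delta=\lambda^{-1/2}$. Fix a real $\chi\in C_c^\infty(\mathbb R^2)$, supported in the unit disc, with $\|\chi\|_2=1/(2\pi)$. For $z=(y,\xi)\in\mathbb R^4$ set
$$\phi_z(x)=\delta^{-1}e^{i\xi\cdot(x-y)}\chi\Big(\frac{x-y}{\delta}\Big),\qquad Ww(z)=\langle w,\phi_z\rangle=\int w\,\overline{\phi_z}\,dx.$$
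For any amplitude $A(x,y)$, Plancherel's theorem in $\xi$ gives
$$\iint\Big|\int w(x)\,e^{-i\xi\cdot(x-y)}\overline{A(x,y)}\,dx\Big|^2d\xi\,dy=(2\pi)^2\iint|w(x)|^2|A(x,y)|^2\,dx\,dy. \tag{3}$$
In particular $W$ is an isometry. Thus $W^*W=1$, where $W^*c=\int c(z)\phi_z\,dz$.

We say that a family $\psi_z(x)$ is $\mathcal O(M)$ if it is a sum of boundedly many terms
$$e^{i\xi\cdot(x-y)}\,b(y,\xi)\,A(x,y),\qquad|b|\lesssim M\ \text{ for }|\xi|\approx\lambda,\qquad|A|\lesssim\delta^{-1}\mathbf 1_{|x-y|\le\delta}.$$
No smoothness of $b$ or $A$ is required. By (3),
$$\psi_z=\mathcal O(M)\quad\Longrightarrow\quad\|\langle w,\psi_z\rangle\|_{L^2_z(|\xi|\approx\lambda)}\lesssim M\|w\|_2. \tag{4}$$

Let $h$ be either of the Hamiltonians $h_\pm(t,y,\xi)=\pm(a(t,y)\xi\cdot\xi)^{1/2}$. Let $\Phi_{t,s}$ be the flow, from time $s$ to time $t$, of
$$\dot y=h_\xi,\qquad\dot\xi=-h_y .$$
It preserves Lebesgue measure and commutes with positive dilations of $\xi$. Since $|\dot\xi|\lesssim|\xi|$, it changes $|\xi|$ by a bounded factor.

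Along a trajectory $z(t)$, consider the moving packet $\phi(t,x)=\phi_{z(t)}(x)$. At a fixed time $t$, we regard $\phi$ and its derivatives as families indexed by the current point $z(t)=(y,\xi)$. Write $a=a(t,x)$, $a_0=a(t,y)$ and $L=\partial_t^2-\operatorname{div}(a\nabla\,\cdot\,)$.

**Lemma 3.** *We have*
$$\partial_t\phi=-ih\phi+\mathcal O(\lambda^{1/2}),\qquad\nabla\phi=i\xi\phi+\mathcal O(\lambda^{1/2}),\qquad a\nabla\phi=ia_0\xi\,\phi+\mathcal O(\lambda^{1/2}), \tag{5}$$
*and $L\phi=\mathcal O(m(t)\lambda)$.*

*Proof.* Write $\phi=e^{iS}B$, with $d=x-y$, $S=\xi\cdot d$ and $B=\delta^{-1}\chi(d/\delta)$. Since $\xi\cdot h_\xi=h$,
$$\nabla S=\xi,\qquad S_t=-h-h_y\cdot d,\qquad B_t=-h_\xi\cdot\nabla B .$$
A factor $d$ or $a-a_0$ gains $\delta$, and a derivative on $B$ costs $\delta^{-1}$. Also $h_y=O(\lambda)$ and $h_\xi=O(1)$. This gives (5).

Next,
$$e^{-iS}L\phi=(a\xi\cdot\xi-S_t^2)B+2i(S_tB_t-a\xi\cdot\nabla B)+i(LS)B+LB .$$
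Use $h^2=a_0\xi\cdot\xi$ and its first derivatives in $y$ and $\xi$. With a dot denoting differentiation along the trajectory, we get
$$\begin{aligned}
a\xi\cdot\xi-S_t^2&=\big[a-a_0-(d\cdot\nabla)a(t,y)\big]\xi\cdot\xi-(h_y\cdot d)^2,\\
S_tB_t-a\xi\cdot\nabla B&=\big[(a_0-a)\xi+(h_y\cdot d)h_\xi\big]\cdot\nabla B,\\
LS&=-h_t+h_y\cdot h_\xi-\dot{(h_y)}\cdot d-(\operatorname{div}a)\cdot\xi,\\
LB&=-\dot{(h_\xi)}\cdot\nabla B+(\nabla^2B)h_\xi\cdot h_\xi-\operatorname{div}(a\nabla B).
\end{aligned}$$
The first bracket is $O(m\delta^2)$ by Taylor's formula. By (2) we have $h_t=O(\lambda)$, $\dot{(h_y)}=O(m\lambda)$ and $\dot{(h_\xi)}=O(1)$. Written in components, every term is a function of $(y,\xi)$ times a function of $(x,y)$. Counting powers of $\delta$ shows that each contributes $\mathcal O(m\lambda)$. ∎

## 4. Dispersion

Fix $\beta\in C_c^\infty((\frac18,8))$ with $\beta=1$ on $[\frac14,4]$.

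**Lemma 4.** *Let $e(t,y,\xi)$ be real, continuous for $\xi\neq0$, and homogeneous of degree $-1$ in $\xi$, with $|e|\lesssim|\xi|^{-1}$. Put $E=\lambda\beta(|\xi|/\lambda)\,e$ and*
$$U(t)c=\int c(z)\,E(t,\Phi_{t,0}z)\,\phi_{\Phi_{t,0}z}\,dz .$$
*Then $\|U(t)c\|_{L^4L^\infty}\lesssim\lambda^{3/4}\|c\|_{L^2}$.*

*Proof.* Since the flow preserves measure, $U(t)U(s)^*$ has kernel
$$K(x,\tilde x)=\int E(t,\Phi_{t,s}z)\,E(s,z)\,\phi_{\Phi_{t,s}z}(x)\,\overline{\phi_z(\tilde x)}\,dz .$$
By $TT^*$ and Hardy–Littlewood–Sobolev, it suffices to prove $|K|\lesssim\lambda^{3/2}|t-s|^{-1/2}$. By symmetry, let $\tau=t-s>0$.

**Step 1: the radial integral.** Only points $y$ with $|y-\tilde x|\le\delta$ contribute, and the area of this disc cancels the factor $\delta^{-2}$ from the two packets. Fix such a $y$, and let $a_0=a(s,y)$. Use the polar coordinates
$$\xi=r\omega(\theta),\qquad\omega(\theta)=a_0^{-1/2}(\cos\theta,\sin\theta).$$
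With primes denoting $\partial_\theta$, we have $\omega''=-\omega$ and $a_0\omega\cdot\omega=a_0\omega'\cdot\omega'=1$.

By homogeneity, $\Phi_{t,s}(y,r\omega)=(Y(\theta),r\eta(\theta))$. The phase of the integrand is therefore $r\Psi(\theta)$, where
$$\Psi=\eta\cdot(x-Y)-\omega\cdot(\tilde x-y).$$
The amplitude, including the Jacobian, depends on $r$ only through $\lambda^2r^{-1}\beta(r|\eta|/\lambda)\beta(r|\omega|/\lambda)$. Two integrations by parts bound the $r$-integral by $C\lambda^2(1+\lambda|\Psi|)^{-2}$. So it remains to prove
$$\int_\Theta(1+\lambda|\Psi|)^{-2}\,d\theta\lesssim(\lambda\tau)^{-1/2},\qquad\Theta=\{\theta\in\mathbb R/2\pi\mathbb Z:\ |x-Y(\theta)|\le\delta\}. \tag{6}$$
We may assume that $\lambda\tau$ is large and that $\Theta$ contains a point $\theta_0$, since otherwise (6) is trivial.

**Step 2: the flow.** We claim that
$$\eta=\omega+O(\tau),\qquad\eta'=\omega'+O(\tau),\qquad Y'=\pm\tau a_0\omega'+O(\tau^2),\qquad\eta\cdot Y'=0. \tag{7}$$
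The first relation is clear. As a function of $t$, the pair $(Y',\eta')$ starts from $(0,\omega')$ at time $s$ and solves
$$\dot Y'=h_{\xi y}Y'+h_{\xi\xi}\eta',\qquad\dot\eta'=-h_{yy}Y'-h_{y\xi}\eta' .$$
Here $h_{yy}=O(m)$ and the other coefficients are bounded. By Gronwall's inequality $Y'$ and $\eta'$ are bounded. The first equation then gives $Y'=O(\tau)$, and the second gives $\eta'-\omega'=O(\tau)$.

The matrix $h_{\xi\xi}$ is Lipschitz along the trajectory, so
$$\dot Y'=h_{\xi\xi}(s,y,\omega)\omega'+O(\tau)=\pm a_0\omega'+O(\tau),$$
where we differentiated $h_\xi(s,y,\omega)=\pm a_0\omega$ in $\theta$. This proves the third relation. Finally, Euler's identities $\xi\cdot h_{\xi y}=h_y$ and $\xi\cdot h_{\xi\xi}=0$ give $\frac d{dt}(\eta\cdot Y')=0$, which proves the fourth.

**Step 3: the phase.** Since $\tau\le\tau_0$ is small, (7) gives $|Y(\theta)-Y(\theta_0)|\approx\tau|\theta-\theta_0|$ for $|\theta-\theta_0|\le\pi$. Hence $\Theta$ lies, modulo $2\pi$, in a closed interval $J\ni\theta_0$ with
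$$|J|\le\min(2\pi,C\delta/\tau),\qquad|x-Y|\lesssim\delta\ \text{ on }J.$$
Put $w(\theta)=(x-Y(\theta))-(\tilde x-y)$. By (7), on $J$ we have
$$\Psi=\omega\cdot w+O(\tau\delta),\qquad\Psi'=\eta'\cdot(x-Y)-\omega'\cdot(\tilde x-y)=\omega'\cdot w+O(\tau\delta).$$
Define $G$ on $J$ by $G'=\omega'\cdot w$ and $G(\theta_0)=\Psi(\theta_0)$. Then
$$|G-\Psi|\lesssim\tau\delta|J|\lesssim\delta^2=\lambda^{-1},$$
so we may replace $\Psi$ by $G$ in (6). Moreover,
$$G''+G=(G-\omega\cdot w)-\omega'\cdot Y'=\mp\tau+O(\lambda^{-1}+\tau\delta+\tau^2).$$
The error is $O(\lambda^{-1}+\tau^2)$. This is at most $\tau/2$, because $\lambda\tau$ is large and $\tau$ is small. Changing the sign of $G$ if necessary, we obtain $G''+G\ge\tau/2$ on $J$.

**Step 4: sublevel sets.** We claim that
$$|\{\theta\in J:|G(\theta)|\le\alpha\}|\lesssim(\alpha/\tau)^{1/2}\qquad(\alpha>0). \tag{8}$$
By halving $J$, we may assume $|J|\le\pi$. Let $\theta_-$ and $\theta_+$ be the least and greatest points of the set in (8). Given $\theta$ in the set, choose $k\in\{\theta_--\theta,\ \theta_+-\theta\}$ with $kG'(\theta)\ge0$. Variation of constants gives
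$$\begin{aligned}
\alpha\ge G(\theta+k)&=G(\theta)\cos k+G'(\theta)\sin k+\int_0^k\sin(k-\sigma)\,(G''+G)(\theta+\sigma)\,d\sigma\\
&\ge-\alpha+\tfrac\tau2(1-\cos k).
\end{aligned}$$
So $\theta$ is within $C(\alpha/\tau)^{1/2}$ of $\theta_-$ or $\theta_+$, which proves (8). Therefore
$$\int_J(1+\lambda|G|)^{-2}d\theta\lesssim\sum_{j\ge0}2^{-2j}\Big(\frac{2^j}{\lambda\tau}\Big)^{1/2}\lesssim(\lambda\tau)^{-1/2},$$
and (6) follows. ∎

## 5. Proof of Proposition 2

**Almost conserved quantities.** Let $\Omega=\{C^{-1}\lambda\le|\xi|\le C\lambda\}\subset\mathbb R^4$, with $C$ so large that $\Phi^\pm_{t,0}\Omega$ contains $\{\lambda/8\le|\xi|\le8\lambda\}$ for all $t\in I$. For $z\in\Omega$, let $\phi$ be the packet moving along $\Phi^\pm_{t,0}z$, and define
$$c_\pm(t,z)=\langle av,\nabla\phi\rangle+\langle H,\partial_t\phi\rangle .$$
Differentiate in $t$, insert (1), and integrate by parts in $x$. The terms $\langle av,\nabla\partial_t\phi\rangle$ and $\langle\operatorname{div}(av),\partial_t\phi\rangle$ cancel, leaving
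$$\partial_tc_\pm=\langle(\partial_ta)v+af,\nabla\phi\rangle+\langle g,\partial_t\phi\rangle+\langle H,L\phi\rangle .$$
By Lemma 3, the bound (4) and measure preservation,
$$\|c_\pm(0)\|_{L^2(\Omega)}+\int_I\|\partial_tc_\pm(t)\|_{L^2(\Omega)}\,dt\lesssim\lambda\big(\|u\|_{L^\infty L^2}+\|Pu\|_{L^1L^2}\big). \tag{9}$$

**Recovering $u$.** Fix $t$, and write $(V,Q)=(Wv(t),WH(t))$ and $a_0=a(t,y)$. Let $\tilde c_\pm=c_\pm(t)\circ\Phi^\pm_{0,t}$ be the same coefficients indexed by the current point. By (5) and (4), on $\{\lambda/8\le|\xi|\le8\lambda\}$ we have
$$i\tilde c_\pm=a_0\xi\cdot V-h_\pm Q+r_\pm,\qquad-iW\rho=\xi_1V_2-\xi_2V_1+r_0, \tag{10}$$
where $r_\pm$ and $r_0$ have $L^2_z$ norm $\lesssim\lambda^{1/2}\|u(t)\|_2$. The second identity uses $W\rho=\langle v_1,\partial_2\phi\rangle-\langle v_2,\partial_1\phi\rangle$.

Set $e_\pm=(\xi,-h_\pm)/(2h^2)\in\mathbb R^3$. Then
$$(V,Q)-\sum_\pm(a_0\xi\cdot V-h_\pm Q)\,e_\pm=\Big(V-\frac{a_0\xi\cdot V}{a_0\xi\cdot\xi}\,\xi,\ 0\Big). \tag{11}$$
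The right side is a uniformly bounded linear function of $V$ that vanishes at $V=\xi$. It is therefore $O(|\xi_1V_2-\xi_2V_1|/|\xi|)$.

The part of $Wu$ away from $|\xi|\approx\lambda$ is small:
$$\big\|(1-\beta(|\xi|/\lambda))\,Wu(t)\big\|_{L^2_z}\lesssim\lambda^{-1/2}\|u(t)\|_2. \tag{12}$$
Indeed, the Fourier transform of $Wu$ in $y$ is $\hat u(\eta)\,\delta\hat\chi(\delta(\xi-\eta))$. In the relevant region $\delta|\xi-\eta|\ge\lambda^{1/2}/4$, and $\hat\chi$ decays rapidly.

Now multiply (11) by $\beta(|\xi|/\lambda)$, use (10) and (12), and apply $W^*$. Let $U_\pm$ be the operator of Lemma 4 for $h_\pm$ and $e_\pm$, taken componentwise. We obtain
$$u(t)=\frac i\lambda\sum_\pm U_\pm(t)c_\pm(t)+R(t),\qquad\|R(t)\|_2\lesssim\lambda^{-1/2}\|u(t)\|_2+\lambda^{-1}\|\rho(t)\|_2 .$$

**Conclusion.** Apply a smooth Fourier cutoff to $|\xi|\lesssim\lambda$ that fixes $u$. Bernstein's inequality gives
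$$\|u(t)\|_\infty\lesssim\lambda^{-1}\sum_\pm\|U_\pm(t)c_\pm(t)\|_\infty+\lambda^{1/2}\|u(t)\|_2+\|\rho(t)\|_2 .$$
Also,
$$\|U_\pm(t)c_\pm(t)\|_\infty\le\|U_\pm(t)c_\pm(0)\|_\infty+\int_I\|U_\pm(t)\,\partial_sc_\pm(s)\|_\infty\,ds .$$
Take $L^4_t$ norms. Minkowski's inequality, Lemma 4 and (9) finish the proof. ∎

## 6. Proof of Theorem 1

It remains to sum over frequencies and time intervals.

**Lemma 5.** *Let $|I|=1$ and assume (2). For every admissible pair,*
$$\Big(\sum_\lambda\lambda^{-2\gamma}\|u_\lambda\|_{L^pL^q}^2\Big)^{1/2}\lesssim M, \tag{13}$$
*where $M=\|mu\|_{L^1L^2}+\|Pu\|_{L^1L^2}+\||\nabla|^{-1/2}\rho\|_{L^2L^2}$.*

*Proof.* We have $Pu_\lambda=(Pu)_\lambda+(0,C_\lambda)$, where at each time
$$C_\lambda(x)=\int\nabla k_\lambda(x-y)\cdot\big(a(y)-a(x)\big)v(y)\,dy-(\operatorname{div}a)\cdot v_\lambda(x).$$
For $\lambda\le1$, the integral has $L^2$ norm $\lesssim\lambda\|v\|_2$. For $\lambda>1$, insert
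$$a(y)-a(x)=((y-x)\cdot\nabla)a(x)+O(m|x-y|^2).$$
The remainder contributes $O(m\lambda^{-1}\|v\|_2)$. The linear term gives bounded functions times convolutions of $v$ with $x_j\partial_ik_\lambda$. The Fourier transforms of these kernels are uniformly bounded and supported in $|\xi|\approx\lambda$. Hence $\sum_\lambda\|C_\lambda(t)\|_2^2\lesssim m(t)^2\|u(t)\|_2^2$.

By (1), $u_\lambda\in W^{1,1}(I;L^2)$ and
$$\Big|\frac d{dt}\big(\langle av_\lambda,v_\lambda\rangle+\|H_\lambda\|_2^2\big)\Big|\lesssim\|u_\lambda\|_2^2+\|u_\lambda\|_2\|Pu_\lambda\|_2 .$$
Thus $\|u_\lambda\|_{L^\infty L^2}\lesssim\|u_\lambda\|_{L^1L^2}+\|Pu_\lambda\|_{L^1L^2}$. By Minkowski's inequality, the numbers
$$M_\lambda=\|u_\lambda\|_{L^\infty L^2}+\|Pu_\lambda\|_{L^1L^2}+\lambda^{-1/2}\|\rho_\lambda\|_{L^2L^2}$$
satisfy $\sum_\lambda M_\lambda^2\lesssim M^2$.

It suffices to show $\|u_\lambda\|_{L^pL^q}\lesssim\lambda^\gamma M_\lambda$. The admissible points $(1/p,1/q)$ form a triangle, so by Hölder's inequality we need only its vertices. The pair $(\infty,2)$ is trivial. Bernstein's inequality gives $(\infty,\infty)$, and also $(4,\infty)$ when $\lambda<1$. For $\lambda\ge1$, the pair $(4,\infty)$ follows from Proposition 2, because $\rho_\lambda=\operatorname{curl}v_\lambda$ gives
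$$\|\rho_\lambda\|_{L^4L^2}\le\|\rho_\lambda\|_{L^\infty L^2}^{1/2}\|\rho_\lambda\|_{L^2L^2}^{1/2}\lesssim(\lambda M_\lambda)^{1/2}(\lambda^{1/2}M_\lambda)^{1/2}=\lambda^{3/4}M_\lambda .\qquad∎$$

**Lemma 6.** *Suppose that (13) holds on an interval $I$, for some number $M$ and all admissible pairs. Then $\||\nabla|^{-\gamma}u\|_{L^pX}\lesssim M$ for all admissible pairs. If $I=\mathbb R$, the same holds for $|D|^{-\gamma}u$.*

*Proof.* Let $w$ be $|\nabla|^{-\gamma}u$ or $|D|^{-\gamma}u$. In every mixed Lebesgue norm, $\|w_\lambda\|\lesssim\lambda^{-\gamma}\|u_\lambda\|$. To see this for $|D|$ and $\gamma>0$, split the multiplier dyadically in space-time frequency. Only the pieces at frequencies $\mu\gtrsim\lambda$ act on $u_\lambda$, and their kernels have $L^1(\mathbb R^3)$ norm $O(\mu^{-\gamma})$.

Since $p\ge2$, Minkowski's inequality bounds the $L^p_t$ norm of $(\sum_\lambda\|w_\lambda(t)\|_q^2)^{1/2}$ by $CM$. This settles the two exceptional pairs. By the Littlewood–Paley inequality it also settles $q<\infty$.

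For $q=\infty$ and $4<p<\infty$ we interpolate, as in [2]. By (13) at $(\infty,\infty)$ and $(4,\infty)$,
$$\|w_\lambda(t)\|_\infty\lesssim\min\big(\lambda^{1/p}M,\ \lambda^{1/p-1/4}F(t)\big),$$
where $F(t)=\sup_\lambda\lambda^{1/4-1/p}\|w_\lambda(t)\|_\infty$ satisfies $\|F\|_{L^4}\lesssim M$. Summing the two geometric series gives $\|w(t)\|_\infty\lesssim M^{1-4/p}F(t)^{4/p}$, whose $L^p$ norm is $O(M)$. ∎

**Proof of Theorem 1(a).** Replacing $(t,x)$ by $\kappa^{-2}(t,x)$ reduces to $\kappa=1$. Then (2) holds on every unit interval, with $m\lesssim1$. Square (13) and sum over the intervals $[j,j+1]$. Since $p\ge2$, this gives (13) on $\mathbb R$ with
$$M=\|u\|_{L^2}+\|Pu\|_{L^2}+\big\||\nabla|^{-1/2}\rho\big\|_{L^2}.$$

It remains to replace $|\nabla|$ by $|D|$ in the charge term. Let $(\sigma,\xi)$ be dual to $(t,x)$. From $\rho=\operatorname{curl}v$ and $\partial_t\rho=\operatorname{curl}f$ we get $|\hat\rho|\le|\xi||\hat v|$ and $|\sigma||\hat\rho|\le|\xi||\hat f|$. Hence $|\xi|^{-1}|\hat\rho|^2\le|\hat v||\hat f|$ where $|\sigma|\ge|\xi|$. Elsewhere $|\xi|\approx|(\sigma,\xi)|$. Therefore
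$$\big\||\nabla|^{-1/2}\rho\big\|_{L^2}^2\lesssim\big\||D|^{-1/2}\rho\big\|_{L^2}^2+\|u\|_{L^2}\|Pu\|_{L^2},$$
and Lemma 6 completes the proof. ∎

**Proof of Theorem 1(b).** As in [13], divide $(0,T)$ into $O(\kappa)$ intervals $I$ such that
$$|I|\le T/\kappa,\qquad\|\partial^2\varepsilon\|_{L^1(I;L^\infty)}\le\kappa/T,\qquad\|Pu\|_{L^1(I;L^2)}\le\kappa^{-1}\|Pu\|_{L^1L^2}.$$
Then $|I|\,\|\partial^2\varepsilon\|_{L^1(I;L^\infty)}\le1$. So (2) holds after the space-time dilation that gives $I$ length $1$. Apply Lemmas 5 and 6, use $\|mu\|_{L^1L^2}\lesssim\|u\|_{L^\infty L^2}$, and scale back. All the resulting norms scale alike, so
$$\big\||\nabla|^{-\gamma}u\big\|_{L^p(I;X)}\lesssim\|u\|_{L^\infty L^2}+\kappa^{-1}\|Pu\|_{L^1L^2}+\big\||\nabla|^{-1/2}\rho\big\|_{L^2(I;L^2)}.$$
Take the $\ell^p$ norm over the intervals, using $\ell^2\subset\ell^p$ for the last term. ∎

## 7. The two exceptional pairs

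We show that $X$ cannot be replaced by $L^\infty$ when $(p,q)$ is $(4,\infty)$ or $(\infty,\infty)$. Take $\varepsilon=1$ and $\hat\varphi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and set
$$H=e^{it|\nabla|}\varphi,\qquad v=-i\nabla|\nabla|^{-1}H .$$
Then $Pu=0$ and $\rho=0$. Complex fields are allowed, since $P$ is real.

With $X=L^\infty$, either part of Theorem 1 would imply
$$\big\||\nabla|^{-\gamma}e^{it|\nabla|}\varphi\big\|_{L^p(\mathbb R;L^\infty)}\lesssim\|\varphi\|_2 . \tag{14}$$
For (b), take $\kappa=1$, translate in time and let $T\to\infty$. For (a), apply the estimate to $\zeta(\kappa^2t)u$, where $\zeta$ is a Schwartz function with $\zeta(0)=1$. The right side is $O(\|\varphi\|_2)$ uniformly in $\kappa$. As $\kappa\to0$, the function $|D|^{-\gamma}(\zeta(\kappa^2t)H)$ tends pointwise to $2^{-\gamma/2}|\nabla|^{-\gamma}H$, and Fatou's lemma gives (14).

For $p=\infty$, (14) fails because $\dot H^1(\mathbb R^2)$ does not embed in $L^\infty$. For $p=4$ it fails by the following argument of Fang and Wang [2]. Restrict to the ray $x=(-t,0)$ and integrate against a Schwartz function $\psi(t)$ with $\hat\psi=1$ on $[-1,1]$. Then (14) would force $|\xi|^{-3/4}\hat\psi(\xi_1-|\xi|)\in L^2(\mathbb R^2)$. But the integral of its square over $\{\xi_1\ge1,\ \xi_2^2\le\xi_1\}$ is comparable to $\int_1^\infty d\xi_1/\xi_1=\infty$.

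## References

1. A. Córdoba and C. Fefferman, *Wave packets and Fourier integral operators*, Comm. Partial Differential Equations 3 (1978), 979–1005.
2. D. Fang and C. Wang, *Some remarks on Strichartz estimates for homogeneous wave equation*, Nonlinear Anal. 65 (2006), 697–706; arXiv:math/0502505.
3. D.-A. Geba and D. Tataru, *A phase space transform adapted to the wave equation*, Comm. Partial Differential Equations 32 (2007), 1065–1101.
4. M. Ifrim and D. Tataru, *Global bounds for the cubic nonlinear Schrödinger equation (NLS) in one space dimension*, Nonlinearity 28 (2015), 2661–2675.
5. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
6. R. Schippa, *Strichartz estimates for Maxwell equations in media: the partially anisotropic case*, Comm. Partial Differential Equations (2024); arXiv:2108.07691.
7. R. Schippa and R. Schnaubelt, *On quasilinear Maxwell equations in two dimensions*, Pure Appl. Anal. 4 (2022), 313–365. Statements are quoted from arXiv:2105.06146.
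8. R. Schippa and D. Tataru, *Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows*, arXiv:2509.23551.
9. H. F. Smith, *A parametrix construction for wave equations with $C^{1,1}$ coefficients*, Ann. Inst. Fourier 48 (1998), 797–835.
10. H. F. Smith, *Spectral cluster estimates for $C^{1,1}$ metrics*, Amer. J. Math. 128 (2006), 1069–1103.
11. H. F. Smith and D. Tataru, *Sharp local well-posedness results for the nonlinear wave equation*, Ann. of Math. 162 (2005), 291–366.
12. D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients II*, Amer. J. Math. 123 (2001), 385–423.
13. D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III*, J. Amer. Math. Soc. 15 (2002), 419–442.
14. A. Waters, *A parametrix construction for the wave equation with low regularity coefficients using a frame of Gaussians*, Commun. Math. Sci. 9 (2011); arXiv:1003.2747.
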